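\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prend}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\kl}{\kappa_{\rm loc}}
\newcommand{\kd}{\kappa_{\rm del}}

\begin{document}
\small

\title{The exact critical dimension in the random\\ Dvoretzky theorem for $\ell_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We determine, up to a factor $1+o(1)$, the largest dimension $k(n,p,\varepsilon)$ in which a random section of the
$\ell_p^n$-ball is $(1+\varepsilon)$-spherical. Both $p\in[1,\infty]$ and $\varepsilon\in(0,1)$ may depend on $n$ in any way,
provided that this dimension tends to infinity and is $o(n)$. For $p>2$ bounded away from $2$ and $\varepsilon=n^{-o(1)}$ we also
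find the probability of being $(1+\varepsilon)$-spherical inside the critical window. It follows a Gumbel law of explicit width.
\end{abstract}

\section{Introduction}

Dvoretzky's theorem \cite{Dvo} provides almost Euclidean sections of every symmetric convex body of high dimension, and
V.~Milman's proof \cite{Mil} finds them by choosing the subspace at random. We are interested in the exact dimension at which the
random choice stops working in $\ell_p^n$. For a subspace $F$ of $\R^n$ with Euclidean unit sphere $S_F$ put
\[
D(F)=\max_{x\in S_F}\|x\|_p\Big/\min_{x\in S_F}\|x\|_p,\qquad
\pi_k=\nu_{n,k}\{F:\ D(F)<1+\varepsilon\},
\]
where $\nu_{n,k}$ is the Haar probability measure on the Grassmannian and $0<\varepsilon<1$. The sequence $\pi_k$ is
non-increasing. The {\it critical dimension} $k(n,p,\varepsilon)$ is the largest $k$ with $\pi_k\ge1/2$.

For $1\le p<2$, Milman's theorem as refined by Gordon \cite{Gor} and Schechtman \cite{Sch1} gives
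$k(n,p,\varepsilon)\ge c\varepsilon^2n$. For $p=\infty$ and small $\varepsilon$ the order is $\varepsilon\log n/\log\frac1\varepsilon$, by
results of Schechtman \cite{Sch2} and Tikhomirov \cite{Tik}. Paouris, Valettas and Zinn \cite[Theorem 1.2]{PVZ} gave bounds for all $p$
and $\varepsilon$. They proved that $\pi_k\ge1-Ce^{-c\kappa}$ for $k\le c\kappa$, where for $2<p<c_0\log n$ the number $\kappa$ equals
\[
(Cp)^{-p}\varepsilon^2n,\qquad p^{-1}(\varepsilon n)^{2/p},\qquad \varepsilon pn^{2/p}/\log\tfrac1\varepsilon
\]
in three consecutive ranges of $\varepsilon$, and $\kappa=\varepsilon\log n/\log\frac1\varepsilon$ for larger $p$. For fixed $p$ the
underlying concentration estimate goes back to Naor \cite{Naor}. Fresen \cite{Fre} improved the dependence on $p$, obtaining
$\min\{c^p\varepsilon^2n,\,p(\varepsilon n)^{2/p}\}$ for Gaussian embeddings when $2<p<C\log n$. Lytova and Tikhomirov \cite{LT}
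found that the dependence on $\varepsilon$ changes at $p=2\log n$. Recently Pellegrino and Teixeira \cite{PT} showed that for fixed $p>2$
and $k/n^{2/p}\to\beta$ the distortion tends to $(1+\beta^{p/2}/\sigma_p^p)^{1/p}$, where $\sigma_p^p=\E|g|^p$ and $g$ is standard
normal. They also computed the limiting distortion for logarithmic $p$. Such limits locate the critical dimension when
$\varepsilon$ is fixed, and we claim no novelty for these cases of Theorems \ref{thm:large} and \ref{thm:bounded}.

Our aim is an asymptotic formula valid for arbitrary sequences $p=p(n)$ and $\varepsilon=\varepsilon(n)$. We call a sequence
$\kappa\to\infty$ a {\it sharp threshold} if for every fixed $\delta\in(0,1)$ there is $c>0$ such that, for large $n$,
\[
\pi_k\ge1-e^{-c\kappa}\quad\text{for }k\le(1-\delta)\kappa,\qquad\qquad
\pi_k\le\delta\quad\text{for }k\ge(1+\delta)\kappa .
\]
In that case $k(n,p,\varepsilon)\sim\kappa$. By passing to subsequences it is enough to treat $p\to\infty$ and bounded $p$. Set
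\begin{equation}\label{eq:rho}
q=\min\{p,2\log n\},\qquad \lambda=(1+\varepsilon)^q-1,\qquad \rho=\sigma_q(\lambda n)^{1/q}.
\end{equation}
Let $\kl$ be the root in $(0,\rho^2)$ of the equation
\[
\rho^2-\kappa-\kappa\log(\rho^2/\kappa)=2\log n,
\]
with $\kl=0$ if $\rho^2\le2\log n$. Let
\[
\kd=\frac{p^2\varepsilon^2n}{2^{p+3/2}\log p}\quad\text{if }p\le\log n,\qquad\qquad \kd=\infty\quad\text{if }p>\log n .
\]

\begin{theorem}\label{thm:large}
Let $p\to\infty$, the value $p=\infty$ being allowed, let $0<\varepsilon<1$, and put $\kappa=\min\{\kl,\kd\}$. If $\kappa\to\infty$, then
$\kappa$ is a sharp threshold. If $\kappa$ is bounded, then so is $k(n,p,\varepsilon)$.
\end{theorem}

At dimension $\kl$ sphericity is destroyed by a localized vector, the projection of a coordinate vector. At dimension $\kd$ it is
destroyed by delocalized vectors. Here are three special cases, in each of which we assume $\kappa\to\infty$.
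\begin{itemize}
\item[i.] If $p\to\infty$ and $p=o(\log n)$, then
\[
k(n,p,\varepsilon)\sim\min\Big\{\frac{p^2\varepsilon^2n}{2^{p+3/2}\log p},\ \frac pe(1+\varepsilon)^2(\varepsilon n)^{2/p}\Big\}.
\]
\item[ii.] If $p\sim\beta\log n$ with $0<\beta<2$, and $\varepsilon=n^{-o(1)}$ tends to zero, then $k(n,p,\varepsilon)\sim\alpha\log n$.
Here $a=\beta e^{2/\beta-1}$ and $\alpha\in(0,a)$ solves $a-\alpha-\alpha\log(a/\alpha)=2$.
\item[iii.] If $2\log n\le p\le\infty$ and $\varepsilon\to0$, then $k(n,p,\varepsilon)\sim4\varepsilon\log n/\log\frac1\varepsilon$.
\end{itemize}

For bounded $p$ the two mechanisms interact, and the constants are ground state energies of spherical spin glasses. For a power
series $\xi$ with non-negative coefficients and $\xi'(1)<\infty$ let
\[
\mathcal P(\xi)=\frac12\inf_\phi\Big\{\xi'(0)\phi(0)+\int_0^1\Big(\xi''\phi+\frac1\phi\Big)\Big\},
\]
the infimum being over continuous, non-negative, non-increasing, concave functions on $[0,1]$. Define
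\[
f_p(x)=\frac{\sigma_p^{-p}|x|^p-\frac p2x^2}{p-2},\qquad
\xi_p(u)=p^2\sum_{j\ge2}\frac{u^{2j}}{(2j)!}\prod_{i=2}^{j-1}(p-2i)^2 .
\]
Let $e_p(t)$ be the value of $\mathcal P$ at the series $u\mapsto\xi_p(t^2+(1-t^2)u)$, and put
\[
\Delta(k)=\frac{|p-2|}{n}\max_{0\le t\le1}\Big\{\sqrt{nk}\,\big(e_p(0)+e_p(t)\big)+f_p(t\sqrt k)\Big\}.
\]

\begin{theorem}\label{thm:bounded}
Let $p\in[1,\infty)\setminus\{2\}$ be a bounded sequence. If $k\to\infty$ and $k=o(n)$, then the random $k$-dimensional subspace
satisfies $(D(F)^p-1)/\Delta(k)\to1$ in probability.

Let $\kappa\ge1$ be the least real number with $\Delta(\kappa)\ge(1+\varepsilon)^p-1$. If $\kappa\to\infty$ and $\kappa=o(n)$, then $\kappa$ is
a sharp threshold. If $\kappa$ is bounded, then so is $k(n,p,\varepsilon)$.
\end{theorem}

The condition $\kappa=o(n)$ holds if $\liminf p>2$, and also if $\varepsilon=o(|p-2|)$. For fixed $p$ and $\varepsilon^2n\to\infty$ the
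theorem gives
\[
k(n,p,\varepsilon)\sim
\begin{cases}
\Big(\dfrac{p}{2(p-2)e_p(0)}\Big)^2\varepsilon^2n, & p<2,\ \varepsilon\to0,\quad\text{or}\quad p>2,\ \varepsilon\ll n^{-\frac{p-2}{2(p-1)}},\\[3mm]
\sigma_p^2\big(((1+\varepsilon)^p-1)n\big)^{2/p}, & p>2,\ \varepsilon\gg n^{-\frac{p-2}{2(p-1)}} .
\end{cases}
\]
The maximum over $t$ describes the crossover between these two lines.

Our last result describes the transition itself. Write $\chi_k$ for the length of a standard Gaussian vector in $\R^k$.

\begin{theorem}\label{thm:window}
Let $p\le\infty$ with $\liminf p>2$. Let $0<\varepsilon<1$ with $\varepsilon=n^{-o(1)}$, and assume $\kl\to\infty$. Then there is
$\tilde\rho\sim\rho$ such that, uniformly in $k$,
\[
\pi_k=\exp\big(-nP(\chi_k>\tilde\rho)\big)+o(1).
\]
Consequently there is a real number $k_0\sim\kl$ such that, uniformly in $k$,
\[
\pi_k=\exp\big(-e^{(k-k_0)/w}\big)+o(1),\qquad w=\frac2{\log(\rho^2/\kl)} .
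\]
If $4+c\le p\le(2-c)\log n$ for a fixed $c>0$, one can take $\tilde\rho=\rho$. If $p=\infty$, one can take
$\tilde\rho=(1+\varepsilon)\tau_\infty$, where $nP(|g|>\tau_\infty)=\frac12\kl\log\log n$.
\end{theorem}

Thus the window has width $w\sim\sqrt{\kl/\log n}$ when $p=o(\log n)$, and bounded width when $p\ge c\log n$. If $\kl=o(\log n)$, as
for the cube with $\varepsilon\to0$, then $w\to0$, and $\pi_k$ is within $o(1)$ of $0$ or $1$ for all but at most one value of $k$.

The bounds in \cite{PVZ} come from concentration at one point followed by nets or chaining, which loses constants. We instead
compare the whole truncated process with a Gaussian process, and identify the contribution of the large coordinates exactly.
Several ingredients are borrowed. Separating large and small coordinates is standard for empirical moments; see \cite{ALPT}.
The role of a single row at fixed distortion was identified in \cite{PT}. Lindeberg's method for a soft maximum is used as in
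\cite{CH,Cha}. The formula $\mathcal P$ is due to Chen and Sen \cite{CS} and to Jagannath and Tobasco \cite{JT}. Lemma \ref{lem:rem} and
Proposition \ref{prop:min} follow the pattern of Derrida's random energy model \cite{Der}. For $p=\infty$ the latter is close to
known results on random coverings \cite{Jan} and on the negative perceptron \cite{MZZ}.

Section 2 contains the notation and three facts about Gaussian matrices, and Section 3 contains the Gaussian approximation. The
three theorems are proved in Sections 4, 5 and 6. Section 7 lists what remains open.

\section{Notation and background material}

Throughout $n\to\infty$, all parameters are sequences indexed by $n$, and
\[
L=\log n,\qquad \ell=\log\log n,\qquad k\to\infty,\qquad k=o(n).
\]
The constants $c,C>0$ may change from line to line. They may depend on the sequence and on fixed parameters such as $\delta$, but not
on $n$. We write $a\simeq b$ if $ca\le b\le Ca$. An event holds {\it w.h.p.} if its probability tends to $1$, and {\it w.o.p.} if its
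probability is at least $1-e^{-ck}$ for large $n$. An estimate containing $o(1)$ holds in either sense if it does so whenever $o(1)$ is
replaced by an error of fixed size $\eta>0$. Such a statement is true once every subsequence has a further subsequence along which it
is true, so we pass to subsequences freely.

The Euclidean norm is $|\cdot|$. Let $G$ be an $n\times k$ standard Gaussian matrix with rows $X_1,\dots,X_n$, and put
$v_i=X_i/|X_i|$ and $R=\max_i|X_i|$. The range $F$ of $G$ has law $\nu_{n,k}$, and we write $D=D(F)$. The letter $\theta$ denotes a point of
$S^{k-1}$, and $x=G\theta$. We write $\mathbf e$ for the first basis vector of $\R^k$. With $q$ as in \eqref{eq:rho} let
\[
m=n\sigma_q^q,\qquad S(\theta)=\sum_{i}|x_i|^q,\qquad S^T(\theta)=\sum_i\min\{|x_i|,T\}^q .
\]
Recall that $\sigma_q^q\sim\sqrt2(q/e)^{q/2}$ as $q\to\infty$. In particular $n\sigma_{2L}^{2L}\simeq(2L)^L$.

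We use Gaussian concentration, Dudley's entropy bound and the Sudakov--Fernique inequality for processes with equal means; see
\cite{AT,BLM}. The usual bounds on the singular values of $G$ give, w.o.p. and uniformly in $\theta$,
\begin{equation}\label{eq:Q}
Q(\theta):=|G\theta|^2/n=1+O(\sqrt{k/n}).
\end{equation}

\subsection{Large coordinates}

\begin{lemma}\label{lem:large}
With probability at least $1-e^{-t^2/2}$, every $G\theta$ is within Euclidean distance $\sqrt k+k/\sqrt n+t$ of the cube
$2\sqrt{\log(n/k)}\,B_\infty^n$. In particular, if $T^2\gg\log(n/k)$, then w.o.p.
\[
\max_\theta\sum_ix_i^2\one_{\{|x_i|>T\}}\le(1+o(1))k .
\]
\end{lemma}

\noindent{\it Proof.} Let $\tau=2\sqrt{\log(n/k)}$. The largest distance is the supremum of $\langle G\theta,y\rangle-\tau\|y\|_1$ over
$\theta$ and $|y|\le1$. Since
\[
|\theta\otimes y-\theta'\otimes y'|^2=|y-y'|^2+\langle y,y'\rangle|\theta-\theta'|^2\le|y-y'|^2+|\theta-\theta'|^2,
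\]
the Sudakov--Fernique inequality bounds its mean by $\sqrt k+(n\E(|g|-\tau)_+^2)^{1/2}$. We have
$n\E(|g|-\tau)_+^2\le ne^{-\tau^2/2}=k^2/n$. The supremum is a $1$-Lipschitz function of $G$, so the first claim follows by concentration.
For the second, note that $|x_i|\le(1+o(1))(|x_i|-\tau)$ when $|x_i|>T$. \prend

\subsection{The longest row}

For $r\ge k$ let
\[
J(k,r)=\tfrac12\big(r-k-k\log\tfrac rk\big)=\frac12\int_k^r\log\frac ru\,du\simeq\frac{(r-k)^2}r .
\]
Chernoff's bound gives $P(\chi_k^2>r)\le e^{-J(k,r)}$. Stirling's formula and integration by parts give
\begin{equation}\label{eq:chi}
P(\chi_k^2>r)\sim\frac{\sqrt k}{\sqrt\pi\,(r-k)}\,e^{-J(k,r)}\qquad\text{if }r-k\gg\sqrt k .
\end{equation}
For real $k\ge0$ define $r(k)>k$ by $J(k,r(k))=L$. Then $r(0)=2L$ and $r(\kl)=\max\{\rho^2,2L\}$. Implicit differentiation gives
$r'=\log(r/k)/(1-k/r)$, so $\max\{1,\log(r/k)\}\le r'\le r/k$. Hence $k+2L\le r(k)\le C(k+L)$, and for fixed $0\le a<b$,
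\begin{equation}\label{eq:steep}
\log\frac{r(bk)}{r(ak)}\ge c\,\frac{k\max\{1,\log(L/k)\}}{k+L}.
\end{equation}
Since $k\to\infty$, the right-hand side is $\gg\ell/L$. It is bounded below when $k\ge L$.

\begin{lemma}\label{lem:row}
Define $b_k$ by $nP(\chi_k>b_k)=1$ and put $s=\sqrt{L(k+L)}$. Fix $\delta\in(0,1)$.
\begin{itemize}
\item[\rm i.] For large $n$ we have $r((1-\delta)k)\le b_k^2\le r(k)$. Moreover $R^2\ge r((1-\delta)k)$ w.h.p. and
$R^2\le r((1+\delta)k)$ w.o.p.
\item[\rm ii.] We have $b_k^2-k\simeq s$, and $(b_k^2-k)\log(R/b_k)$ converges to the Gumbel law. In particular, multiplying $R$ by a
random factor which is $1+o(1/s)$ w.h.p. changes its distribution function uniformly by $o(1)$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} If $r=r(k')\ge k$, then $J(k,r)-L=\frac12\int_k^{k'}\log(r/u)\,du$. For $k'=(1+\delta)k$ this is at least $ck$, and the
upper bounds follow from Chernoff's bound. For $k'=(1-\delta)k$ it is at most $-ck\max\{1,\log(L/k)\}$, whose modulus is $\gg\ell$, while
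$\sqrt k/(r-k)\ge c/L$. So $nP(\chi_k^2>r(k'))\to\infty$ by \eqref{eq:chi}. This limit is trivial if $r(k')\le k+O(\sqrt k)$. This proves (i).

By \eqref{eq:chi} we have $J(k,b_k^2)=L-O(\ell)$, so $b_k^2-k\simeq s$. Since $2r\,\partial_rJ=r-k$, the same formula gives
$nP\big(\chi_k>b_ke^{t/(b_k^2-k)}\big)\to e^{-t}$ for every fixed $t$. This proves (ii). \prend

\subsection{A first bound for the minimum}

\begin{lemma}\label{lem:vc}
Let $k=n^{o(1)}$. The following hold w.o.p.
\begin{itemize}
\item[\rm i.] If $p\le(2-c)L$, then $\min S\ge(1-o(1))m$.
\item[\rm ii.] If $L\le p\le\infty$ and $k=O(L)$, then $\min_\theta\|G\theta\|_p^q\ge L^{-C}m$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Let $\gamma$ be the standard Gaussian measure on $\R^k$ and $\hat\gamma$ the empirical measure of the rows. The
relative Vapnik--Chervonenkis inequality \cite{AS} states that, with probability at least $1-4(2n+1)^{k+1}e^{-nu^2/4}$, every half-space $H$
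satisfies $\hat\gamma(H)\ge\gamma(H)-u\sqrt{\gamma(H)}$. Take $u^2=20kL/n$ and define $t_0$ by $nP(|g|>t_0)=kL^2$. Then w.o.p., for all $\theta$
and all $0\le t\le t_0$, at least $(1-o(1))nP(|g|>t)$ coordinates of $x$ exceed $t$ in modulus. Hence
\[
\|G\theta\|_\infty\ge t_0,\qquad S(\theta)\ge(1-o(1))\,n\E\min\{|g|,t_0\}^q .
\]
Now $\E|g|^q\one_{\{|g|\le t\}}=\sigma_q^qP(\chi_{q+1}\le t)$, where the number of degrees of freedom may be non-integer. Since $t_0^2\sim2L$,
Chebyshev's inequality gives (i).

In (ii) we have $2L-C\ell\le t_0^2\le2L$, so $t_0^{2L}\ge L^{-C}(2L)^L$. This settles the case $p\ge2L$. For $p<2L$ put $t_1^2=2L+1$, and use
$\min\{|g|,t_0\}\ge(t_0/t_1)\min\{|g|,t_1\}$ together with $P(\chi_{q+1}\le t_1)\ge c$. \prend

\section{Gaussian approximation}

For an absolutely continuous function $h$ with $\|h'\|^2:=\E h'(g)^2<\infty$ put
\[
Y_h(\theta)=\sum_{i=1}^n\big(h(\langle X_i,\theta\rangle)-\E h(g)\big).
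\]
Let $Z_h(\theta)$ be the centered Gaussian process, indexed by $h$ and $\theta$ and linear in $h$, with the covariance of $n^{-1/2}Y_h(\theta)$.
Then $\E Z_h(\theta)Z_h(\theta')=\xi_h(\langle\theta,\theta'\rangle)$, where $\xi_h(u)=\sum_{j\ge1}\hat h_j^2u^j$ and $\hat h_j$ are the normalized
Hermite coefficients of $h$. Since $\xi_h'(1)=\|h'\|^2$, the increments satisfy $\E(Z_h(\theta)-Z_h(\theta'))^2\le\|h'\|^2|\theta-\theta'|^2$.
The Sudakov--Fernique and Dudley inequalities give
\begin{equation}\label{eq:Z}
\E\max Z_h\le\|h'\|\sqrt k,\qquad
\E\max_{|\theta-\theta'|\le\delta}|Z_h(\theta)-Z_h(\theta')|\le C\|h'\|\,\delta\sqrt{k\log(3/\delta)} .
\end{equation}
If $h$ is Lipschitz, then $n^{-1/2}Y_h$ has sub-Gaussian increments, and it satisfies the second estimate with ${\rm Lip}(h)$ in place of $\|h'\|$.

\subsection{Comparison of the maxima}

\begin{proposition}\label{prop:approx}
Suppose that $\sup h-\inf h\le B$, ${\rm Var}\,h(g)\le V$ and ${\rm Lip}(h)\le K\sqrt V$, where $K\ge2$. Let $\Theta\subseteq S^{k-1}$ be closed and
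non-empty, and let $0<\eta\le1$. With probability at least $1-2e^{-\eta^2k}$,
\[
\Big|\max_\Theta Y_h-\sqrt n\,\E\max_\Theta Z_h\Big|\le C\eta\sqrt{nkV}+C\eta^{-2}Bk\log^2(K/\eta),
\]
where $C$ is an absolute constant.
\end{proposition}

\noindent{\it Proof.} Put $\delta=(\eta/K)^2$ and $H=k\log(3/\delta)$. Let $\mathcal N$ be a $\delta$-net of $\Theta$ with $|\mathcal N|\le e^H$. By
\eqref{eq:Z} and the remark after it, replacing $\Theta$ by $\mathcal N$ changes $\E\max Y_h$ and $\sqrt n\,\E\max Z_h$ by at most
$C\eta\sqrt{nkV}$.

For $0<\beta\le1/B$, the function $\Phi(a)=\beta^{-1}\log\sum_{\theta\in\mathcal N}e^{\beta a_\theta}$ is within $H/\beta$ of $\max_\theta a_\theta$.
Replace the $n$ summands of $Y_h$ one at a time by independent copies of $Z_h$. At a given step let $a$ be the sum of the other summands,
let $y$ be either version of the current one, and let $\langle\cdot\rangle$ be the average over $\mathcal N$ with weights proportional to
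$e^{\beta a_\theta}$. The first two derivatives of $t\mapsto\Phi(a+ty)$ at $0$ have the same mean for both versions. The third derivative at
$t\in[0,1]$ is $\beta^2$ times a third cumulant, so its modulus is at most
\[
8\beta^2\,\frac{\langle|y|^3e^{t\beta y}\rangle}{\langle e^{t\beta y}\rangle}
\le8\beta^2\langle|y|^3e^{t\beta y}\rangle\langle e^{-t\beta y}\rangle .
\]
As $a$ and $y$ are independent, the mean of this is at most $8\beta^2\max_{\theta,\theta'}\E|y_\theta|^3e^{t\beta(y_\theta-y_{\theta'})}\le C\beta^2BV$.
In the last step we used $|y_\theta|\le B$ in one case, and that $y_\theta$ is Gaussian with variance at most $\min\{V,B^2\}$ in the other. The total
error is therefore at most $2H/\beta+Cn\beta^2BV$. Choosing $\beta=\min\{1/B,\,H/(\eta\sqrt{nkV})\}$ we obtain
\[
\Big|\E\max_\Theta Y_h-\sqrt n\,\E\max_\Theta Z_h\Big|\le C\eta\sqrt{nkV}+C\eta^{-2}BH^2/k .
\]
In particular $E:=\E\max_\Theta Y_h\le C\sqrt{nVH}+C\eta^{-2}BH^2/k$.

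Talagrand's inequality, in the form of \cite{KR}, states that $|\max_\Theta Y_h-E|\le C\sqrt{u(nV+BE)}+CBu$ with probability at least
$1-2e^{-u}$. Take $u=\eta^2k$ and use $(kB\sqrt{nVH})^{1/2}\le\sqrt{nkV}+BH$. \prend

\subsection{The Gaussian maxima}

A cap of Euclidean radius $\delta\le1$ in $S^{k-1}$ has measure at most $\frac12\delta^{k-1}$. Hence there is a set of at least $\delta^{-(k-1)}$
points in which any two distinct points satisfy $|\theta\pm\theta'|\ge\delta$ for both signs. We call such a set {\it $\delta$-separated}. For such a
pair $|(\theta\pm\theta')/2|^2\le1-\delta^2/4$. The inequality $|ab|\le\max_\pm((a\pm b)/2)^2$ then gives
\begin{equation}\label{eq:sep}
\E|\langle X_1,\theta\rangle\langle X_1,\theta'\rangle|^q\le2\sigma_{2q}^{2q}\,e^{-q\delta^2/4}\qquad(q>0).
\end{equation}

\begin{lemma}\label{lem:rem}
Let $h(x)=|x|^q$ with $q\ge2$, and let $V=\sigma_{2q}^{2q}$. Then $\E\max Z_h\le C\sqrt{kV\log q}$. If $q\to\infty$, then
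$\E\max Z_h\sim\sqrt{kV\log q}$.
\end{lemma}

\noindent{\it Proof.} We have $\|h'\|^2=q^2V/(2q-1)\le qV$. Cover the sphere by at most $(3\sqrt q)^k$ caps of radius $q^{-1/2}$. The maximum over
one cap has mean at most $\sqrt{kV}$, by Sudakov--Fernique, and is sub-Gaussian with variance parameter $V$. Hence
$\E\max Z_h\le\sqrt{kV}+\sqrt{2kV\log(3\sqrt q)}$.

For the lower bound take a $\delta$-separated set with $\delta=q^{-1/2}\log q$. The logarithm of its size is at least $(\frac12-o(1))k\log q$. By
\eqref{eq:sep}, the increments of $Z_h$ on it have variance at least $(2-o(1))V$. It remains to compare with independent Gaussian variables. \prend

\begin{theorem}[\cite{CS,JT}]\label{thm:gs}
Let $\xi$ be a fixed power series with non-negative coefficients and $\xi'(1)<\infty$. If $Z$ is a centered Gaussian process on $S^{k-1}$ with
covariance $\xi(\langle\theta,\theta'\rangle)$, then $k^{-1/2}\E\max Z\to\mathcal P(\xi)$ as $k\to\infty$.
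\end{theorem}

The cited papers treat series that start at degree two and converge beyond $1$, together with an external field. The version above follows. A
constant term is irrelevant, and by rotation invariance a linear term is a field of strength $(1+o(1))\sqrt{\xi'(0)}$. Removing a tail $\zeta$ of the
series changes $k^{-1/2}\E\max Z$ by at most $\sqrt{\zeta'(1)}$, as in \eqref{eq:Z}. It changes $\mathcal P$ by at most the same amount, as one sees on
replacing $\phi$ by $\min\{\phi,\zeta'(1)^{-1/2}\}$.

\section{The critical dimension for growing $p$}

Put
\[
W=\sqrt{nk\sigma_{2q}^{2q}\log q}\quad\text{if }q\le L,\qquad\qquad W=0\quad\text{if }q>L .
\]
This is the size of the delocalized fluctuations of $S$.

\subsection{The oscillation of the $q$-th power}

\begin{lemma}\label{lem:trunc}
Let $2\le q\le2L$ and $\sqrt{2L}\le T\le n$. Then w.o.p. $\max|S^T-m|=O(W+T^qkL^4)$. If $q\to\infty$, then w.o.p., for both signs,
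\[
\max_\theta\pm(S^T(\theta)-m)=(1+o(1))W+O(T^qkL^4).
\]
\end{lemma}

\noindent{\it Proof.} For $0\le a\le2L$, the function $a\log x-x^2/2$ decreases on $[T,\infty)$ and has second derivative at most $-1$. Hence
$n\E|g|^a\one_{\{|g|>T\}}\le CT^a$. In particular $h(x)=\min\{|x|,T\}^q$ satisfies $|m-n\E h(g)|\le CT^q$. We apply Proposition \ref{prop:approx} to $\pm h$
with $\eta=1$, $B=T^q$ and $K=qT^q$. Its second error term is $O(T^qkL^4)$.

If $q\le L$, take $V=\sigma_{2q}^{2q}$. The function $\bar h=|x|^q-h$ satisfies $n\|\bar h'\|^2\le Cq^2T^{2q}$. By \eqref{eq:Z} we may therefore replace $Z_h$
by $Z_{|x|^q}$ at a cost $O(qT^q\sqrt k)$, and Lemma \ref{lem:rem} applies.

If $q>L$, then $n\E h(g)^2\le T^{2q-2L}n\sigma_{2L}^{2L}\le CT^{2q}$, so we take $V=CT^{2q}/n$. Since $|h'|\le q\max\{1,h\}$, \eqref{eq:Z} gives
$\sqrt n\,\E\max Z_h=O(qT^q\sqrt k)$. \prend

\begin{proposition}\label{prop:osc}
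Let $q\to\infty$ and $k=n^{o(1)}$. Fix $\delta\in(0,1)$ and put $A=r((1+\delta)k)^{q/2}$. Then w.o.p., for both signs,
\[
\max_\theta\pm(S(\theta)-m)=(1+o(1))W+o(A).
\]
\end{proposition}

\noindent{\it Proof.} {\it Case 1: $q\ge cL$.} Take $T^2=r((1+\delta/2)k)$. By Lemma \ref{lem:row}, $S=S^T$ w.o.p. By \eqref{eq:steep}, the ratio $A/T^q$
exceeds every fixed power of $L$, and it exceeds $n^c$ if $k\ge L$. So $T^qkL^4=o(A)$, and Lemma \ref{lem:trunc} gives the result.

{\it Case 2: $q=o(L)$.} Define $u$ by $(uL)^{q/2}=A+W$. Then $k\le uL$, and
\begin{equation}\label{eq:Wlarge}
u\ge W^{2/q}/L\ge c\,(q/L)\,e^{L/q}\to\infty .
\end{equation}
Considering $q\ge\sqrt L$ and $q<\sqrt L$ separately, we see that $q\log u\gg\ell$. Take $T^2=2L\sqrt u$. Then
\[
\frac{T^qkL^4}{A+W}\le\Big(\frac2{\sqrt u}\Big)^{q/2}uL^5\to0 .
\]
By Lemma \ref{lem:large}, w.o.p.
\[
0\le S-S^T\le\Big(\sum_ix_i^2\one_{\{|x_i|>T\}}\Big)^{q/2}\le((1+\delta/2)k)^{q/2}=o(A).
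\]
Again Lemma \ref{lem:trunc} gives the result. \prend

\begin{lemma}\label{lem:spike}
With probability at least $1-1/k$ we have $\max S-\min S\ge R^q$.
\end{lemma}

\noindent{\it Proof.} Condition on the index and the length of the longest row, and on all the other rows. Let $S'$ be the contribution of the other
rows to $S$. The direction $\theta_1$ of the longest row is still uniform, and we complete it to a Haar distributed orthonormal basis
$\theta_1,\dots,\theta_k$. By exchangeability, with probability at least $1-1/k$ some $j\ge2$ has $S'(\theta_j)\le S'(\theta_1)$. But
$S(\theta_j)=S'(\theta_j)$ and $S(\theta_1)=S'(\theta_1)+R^q$. \prend

\subsection{Proof of Theorem \ref{thm:large}}

Since $\kappa\le\rho^2\le Cqn^{2/q}=n^{o(1)}$, we only need to consider $k=n^{o(1)}$. Define $\omega$ by
\[
1+\omega=\max_\theta\|G\theta\|_p^q\Big/\min_\theta\|G\theta\|_p^q .
\]
By \eqref{eq:Q}, w.o.p.
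\begin{equation}\label{eq:transfer}
D^q-1=(1+o(1))\,\omega+O(q\sqrt{k/n}).
\end{equation}
We must compare this with $\lambda=\rho^q/m$. If $p\le L$, Stirling's formula gives
\begin{equation}\label{eq:Wm}
\frac{2W}m\sim\Big(\frac{2^{p+3/2}k\log p}n\Big)^{1/2}=p\varepsilon\sqrt{k/\kd},\qquad\text{and hence}\qquad \frac Wm\le n^{-1/7}.
\end{equation}
If $p>L$, then $A/m\ge(2L)^{q/2}/m\ge c(2e)^{L/2}/n\ge cn^{-1/6}$. In both cases the last term in \eqref{eq:transfer} is $o((A+W)/m)$. Note also that
$m\le CA$ when $q=2L$.

\smallskip\noindent{\it Below the threshold.} Suppose that $\kappa\to\infty$ and let $k=\lfloor(1+\delta)^{-2}\kappa\rfloor$. Then $A\le r(\kl)^{q/2}=\lambda m$.

If $p\le L$, then Proposition \ref{prop:osc}, Lemma \ref{lem:vc}(i), \eqref{eq:Wm} and the inequality $p\varepsilon\le\lambda$ give
$\omega\le((1+\delta)^{-1}+o(1))\lambda$ w.o.p.

If $p>L$, then $k\le\rho^2=O(L)$. Proposition \ref{prop:osc} and Lemma \ref{lem:vc}(ii) give $\omega\le L^CA/m$ w.o.p. For $p>2L$ we use here that
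$\|G\theta\|_p^q\le S(\theta)\le m+A\le CA$. By \eqref{eq:steep}, $\lambda m/A$ exceeds every fixed power of $L$, so $\omega=o(\lambda)$.

In both cases $D<1+\varepsilon$ w.o.p. Smaller dimensions follow by monotonicity.

\smallskip\noindent{\it Above the threshold.} Let $k\to\infty$ with $(1+\delta)\kappa\le k=n^{o(1)}$, and put $k'=\lceil(1+\delta)^2k\rceil$. We show that
$\pi_{k'}\to0$. This proves the remaining assertions, since for bounded $\kappa$ we may let $k$ grow arbitrarily slowly.

Let $A$ and $W$ refer to the dimension $k$. If $\kappa=\kl$, then $\lambda m\le A$. If $\kappa=\kd$, then \eqref{eq:Wm} gives $p\varepsilon\to0$ and
$\lambda\sim p\varepsilon\le(2-c)W/m$. Thus in both cases
\begin{equation}\label{eq:lambda}
\lambda m\le(2-c)\max\{A,W\}.
\end{equation}
If $A\le W$, Proposition \ref{prop:osc} gives $\omega=(2+o(1))W/m$. By \eqref{eq:transfer} and \eqref{eq:lambda}, already $\pi_k\to0$.

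Suppose that $A>W$. Then either $q\ge cL$, or $q=o(L)$ and $k\gg L$ by \eqref{eq:Wlarge}. We now work in dimension $k'$, where
$R^2\ge r((1+\delta)^{3/2}k)$ w.h.p. In both cases \eqref{eq:steep} shows that $R^q/A\to\infty$ in probability. Moreover
$\min_\theta\|G\theta\|_p^q\le S(\mathbf e)$ and $\E S(\mathbf e)=m$. If $p=q$, Lemma \ref{lem:spike} gives $\omega\ge R^q/S(\mathbf e)$ w.h.p. If $p>q$, then
$1+\omega\ge R^q/S(\mathbf e)$ and $A\ge cm$. Either way $\omega m/A\to\infty$ in probability, and $\pi_{k'}\to0$ by \eqref{eq:transfer} and
\eqref{eq:lambda}. \prend

\section{The critical dimension for bounded $p$}

We may assume that $p\to p_\infty\in[1,\infty)$. Write $f=f_p$, and define $f_2$ by continuity in $p$. Then $|f|+|f'|\le C(1+|x|)^C$ and
$\|f'-f_{p_\infty}'\|\to0$. The Hermite polynomials satisfy
\[
\E|g|^pH_{2j}(g)=\sigma_p^p\,p(p-2)\cdots(p-2j+2),
\]
so $\xi_f=\xi_p$. Also $e_p(0)\ge\mathcal P(u^4/24)>0$.

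For $x>0$, the function $\varphi(x)=f(x)/x^2$ satisfies $x\varphi'(x)=\sigma_p^{-p}x^{p-2}=(p-2)\varphi(x)+p/2$. It is increasing, and its limit at infinity is
at least $1/2$. Hence there is a constant $x_0$ with $\varphi(x_0)\ge1/4$ for large $n$, and
\begin{equation}\label{eq:f}
f(x)>0,\qquad 2\le xf'(x)/f(x)\le C\qquad\text{for }x\ge x_0 .
\end{equation}

\begin{proposition}\label{prop:bounded}
Let $\mathcal M=\max_{0\le t\le1}\{\sqrt{nk}\,e_p(t)+f(t\sqrt k)\}$. Then w.h.p.
\[
\max Y_f=(1+o(1))\mathcal M,\qquad \max(-Y_f)=(1+o(1))\sqrt{nk}\,e_p(0).
\]
The two upper bounds hold w.o.p.
\end{proposition}

\noindent{\it Proof.} Put $N=n/k$, $T=\log N$, $h(x)=f(\min\{|x|,T\})$ and $\bar h=f-h\ge0$. The oscillation and the Lipschitz constant of $h$ are at most
$B=T^C$. We have $\|\bar h'\|\to0$ and $n\E\bar h(g)=o(k)$. Note that $kT^C=o(\sqrt{nk})$ for every fixed $C$, and that $\mathcal M\ge c\sqrt{nk}$.

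\smallskip\noindent{\it Step 1: slices.} Fix a unit vector $v$. On the slice $\Theta_t=\{\theta:\langle\theta,v\rangle=t\}$, the process $Z_f$ is a process on
$S^{k-2}$ with covariance function $\xi_p(t^2+(1-t^2)u)$. Apply Theorem \ref{thm:gs} with exponent $p_\infty$. The first estimate in \eqref{eq:Z} allows us to
pass between $f_{p_\infty}$, $f$ and $h$, and the second gives equicontinuity in $t$. Thus $\E\max_{\Theta_t}Z_h=\sqrt k(e_p(t)+o(1))$ uniformly in $t$.
Also, replacing a slice by a sufficiently thin band of fixed width adds an arbitrarily small multiple of $\sqrt k$.

Fix $\eta\in(0,1/2)$. Proposition \ref{prop:approx} now shows that, for any given $t$, w.o.p.
\begin{equation}\label{eq:slice}
\max_{\Theta_t}\pm Y_h\ge\sqrt{nk}\,(e_p(t)-\eta).
\end{equation}
Applied to finitely many bands, it shows that w.o.p.
\begin{equation}\label{eq:band}
Y_h(\theta)\le\sqrt{nk}\,\big(e_p(|\langle\theta,v\rangle|)+\eta\big)\quad\text{for all }\theta .
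\end{equation}
Applied to the whole sphere, it gives $\max\pm Y_h=(1+o(1))\sqrt{nk}\,e_p(0)$ w.o.p. These statements remain true if a given set of $o(n)$ rows is
omitted from the sum.

\smallskip\noindent{\it Step 2: lower bound for the maximum.} Let $t$ attain $\mathcal M$. Condition on $X_1$, take $v=v_1$, and apply \eqref{eq:slice} to the
other rows. Since $\bar h\ge0$,
\[
\max Y_f\ge\sqrt{nk}\,(e_p(t)-2\eta)+f(t|X_1|).
\]
By \eqref{eq:f}, w.h.p. $f(t|X_1|)\ge(1-o(1))f(t\sqrt k)-C$.

\smallskip\noindent{\it Step 3: upper bound for the maximum.} By Lemma \ref{lem:large}, w.o.p. no $G\theta$ has more than $d=\lfloor2k/T^2\rfloor$ coordinates of
modulus greater than $T$. For every non-empty set $I$ of at most $d$ indices choose an $\eta$-net of the unit sphere of $\R^I$. Let $\mathcal Y$ be the
union of these nets. It is empty if $d=0$, and otherwise
\[
\log|\mathcal Y|\le d\log\frac{3en}{\eta d}\le\frac{2k}{T^2}\log\frac{3eNT^2}\eta=o(k).
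\]
For $y\in\mathcal Y$, the vector $G^{\top}y$ is standard Gaussian and depends on at most $d$ rows. These rows contribute at most $dB=o(\sqrt{nk})$ to $Y_h$.
Condition on them and take a union bound. We find that w.o.p., for all $y\in\mathcal Y$, we have $|G^\top y|\le(1+\eta)\sqrt k$, and \eqref{eq:band} holds for
$v_y=G^\top y/|G^\top y|$ with $2\eta$ in place of $\eta$.

Given $\theta$, let $z$ be the restriction of $x$ to its coordinates of modulus greater than $T$. If $z=0$, then $Y_f(\theta)\le Y_h(\theta)$ and we are done.
Otherwise choose $y\in\mathcal Y$, supported in the support of $z$, within $\eta$ of $z/|z|$. Put $t=\langle\theta,v_y\rangle$. Then
\[
(1-\eta)|z|\le\langle x,y\rangle=\langle\theta,G^\top y\rangle\le(1+\eta)\,t\sqrt k .
\]
The monotonicity of $f(x)/x^2$ and \eqref{eq:f} give
\[
\sum_i\bar h(x_i)\le\sum_if(z_i)\le f(|z|)\le(1+C\eta)f(t\sqrt k).
\]
Adding \eqref{eq:band}, we get $Y_f(\theta)\le(1+C\eta)\mathcal M$.

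\smallskip\noindent{\it Step 4: the minimum.} One direction follows from $Y_f\ge Y_h-n\E\bar h(g)$. For the other we need a near-minimizer of $Y_h$ at which the
large coordinates contribute little. Let $\mathcal N$ be an $N^{-1}$-net of the sphere with $|\mathcal N|\le(3N)^k$. Let $\langle\cdot\rangle$ be the average over
$\mathcal N$ with weights proportional to $e^{-Y_h/B}$. Then
\[
\langle Y_h\rangle\le\min_{\mathcal N}Y_h+B\log|\mathcal N| .
\]
Deleting the $i$-th summand from $Y_h$ changes each normalized weight by a factor at most $e$ and makes the weights independent of $X_i$. Hence
$\E\langle\bar h(x_i)\rangle\le e\,\E\bar h(g)$. Using the remark after \eqref{eq:Z} for the discretization error, we obtain
\[
\E\Big[\min_\theta\Big(Y_h+\sum_i\bar h(x_i)\Big)-\min_\theta Y_h\Big]=o(\sqrt{nk}).
\]
The expression in brackets is non-negative, so Markov's inequality finishes the proof. \prend

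\noindent{\it Proof of Theorem \ref{thm:bounded}.} The definition of $f$ gives
\[
\frac Sm=1+\frac p2(Q-1)+\frac{p-2}n\,Y_f .
\]
By \eqref{eq:Q} and Taylor's formula, $Q^{p/2}=1+\frac p2(Q-1)+O(|p-2|k/n)$. So w.o.p., uniformly in $\theta$,
\[
\frac{S}{mQ^{p/2}}=1+\frac{p-2}n\big((1+o(1))Y_f+O(k)\big).
\]
The ratio of the maximum to the minimum of the left-hand side is $D^p$. The minimum is $1+o(1)$ by Proposition \ref{prop:bounded}. For $p<2$ we use here
that $(2-p)f(x)\le x^2$. The same proposition now gives $D^p-1=(1+o(1))\Delta(k)$ w.h.p., and the upper bound holds w.o.p.

By \eqref{eq:f} we have $f(ax)\ge af(x)-Ca$ for all $a\ge1$ and $x\ge0$. Hence $\Delta(a^2k)\ge a(1-Cn^{-1/2})\Delta(k)$ for all real $a,k\ge1$. Since
$\Delta(\kappa)\ge(1+\varepsilon)^p-1$, with equality if $\kappa>1$, the statements about $\kappa$ follow. \prend

\section{The critical window}

Assume the hypotheses of Theorem \ref{thm:window} and write $k_*=k(n,p,\varepsilon)$. Then $k_*\sim\kl$. Indeed, if $p\to\infty$, then
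$\kd\ge n^{1/4}\gg\kl$. If $p$ is bounded, then $\rho^2=n^{2/p-o(1)}$ and $\rho/\sqrt n=o(\varepsilon)$, so the threshold in Theorem \ref{thm:bounded} is
asymptotic to $\rho^2\sim\kl$. In this section $k\sim\kl$.

\subsection{The minimum for large $p$}

For large $p$, the minimum of $\|G\theta\|_p$ cannot be replaced by a typical value at the precision we need. We show that it is nevertheless deterministic
at that precision.

\begin{proposition}\label{prop:min}
Let $L\le p\le\infty$. There is $\mu=\mu(n,p,\kl)$ such that, for every sequence $k\sim\kl$, w.h.p.
\[
\min_\theta\|G\theta\|_p=(1+o(1/L))\,\mu .
\]
For $p=\infty$ one can take $\mu=\tau_\infty$.
\end{proposition}

\noindent{\it Proof.} Here $k=O(L)$. Put $H_0=\frac12\kl\ell$. In the first three steps we assume that $p\le L\ell^2$.

\smallskip\noindent{\it Step 1: definition of $\mu$.} For $\tau>0$ let $y(x)=(|x|/\tau)^p$ and
\[
\Lambda(\tau)=n\E\big(1-e^{-y(g)}\big),\qquad M(\tau)=n\E\,y(g)e^{-y(g)} .
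\]
The difference $\Lambda-M=n\E[1-(1+y)e^{-y}]$ decreases from $n$ to $0$ as $\tau$ increases. It is the derivative of $\tau^p\Lambda$ with respect to $\tau^p$.
For $H_0/2\le H\le2H_0$ let $\tau_H$ solve $\Lambda-M=H$, and define
\[
\mu(H)^p=\max_\tau\tau^p(\Lambda(\tau)-H)=\tau_H^pM(\tau_H),\qquad \mu=\mu(H_0).
\]
Let $\tau=\tau_H$. From $H\ge cnP(|g|>\tau)$ and $1-e^{-y(x)}\le(|x|/\tau)^L$ we get
\begin{equation}\label{eq:tau}
\tau^2\ge2L-C\ell,\qquad \Lambda\le n\sigma_L^L\tau^{-L}\le n^{1/5},\qquad n\sigma_{2L}^{2L}\tau^{-2L}\le L^C .
\end{equation}
Gaussian integration by parts gives $pM=n\E(g^2-1)(1-e^{-y(g)})$. The region $|g|\le\tau/10$ contributes at most $n10^{-L}=o(1)$ to $\Lambda$. Hence
$pM\ge cL\Lambda\ge cLH$, and
\[
\Big|\frac{d\log\mu(H)}{d\log H}\Big|=\frac H{pM}\le\frac CL .
\]
It therefore suffices to show, for fixed $\eta\in(0,1/4)$, that w.h.p. the minimum lies between $(1-o(1/L))\mu((1+2\eta)H_0)$ and $\mu((1-2\eta)H_0)$.

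\smallskip\noindent{\it Step 2: lower bound.} Let $\tau=\tau_{(1+2\eta)H_0}$ and $\delta=L^{-1/2}\ell^{-4}$. Take a $(\delta/2)$-net of the sphere with at most
$e^{(1+o(1))H_0}$ points. Every unit vector has the form $(1-O(\delta^2))(\theta+z)$ with $\theta$ in the net, $z\perp\theta$ and $|z|\le\delta$.

Fix $\theta$ in the net. Let $x_i'$ be the point of the interval $\{y\le\ell\}$ nearest to $x_i$, and put $\bar Y=\sum_iy(x_i')$ and $d_i=y'(x_i')$. Then
$|d|^2\le p^2\tau^{-2}\ell\,\bar Y\le L\ell^5\bar Y$. By convexity of $y$,
\[
\tau^{-p}\|G(\theta+z)\|_p^p\ge\bar Y+\langle d,Gz\rangle .
\]
Given $x$, the restriction of $G$ to $\theta^\perp$ is standard Gaussian. So $\sup_z|\langle d,Gz\rangle|$ is distributed as $\delta|d|\chi_{k-1}$, and
$\chi_{k-1}^2\le10H_0$ with probability at least $1-e^{-2H_0}$. On that event the right-hand side above is at least $(1-1/\ell)\bar Y-H_0/\ell$.

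Moreover $\E e^{-\bar Y}\le e^{-(1-1/L)\Lambda}$. By Markov's inequality, w.h.p. $\bar Y\ge(1-1/L)\Lambda-(1+\eta)H_0$ at all points of the net. Together these
estimates give
\[
\|G(\theta+z)\|_p^p\ge(1-o(1))\,\tau^p\big(\Lambda-(1+2\eta)H_0\big)=(1-o(1))\,\mu((1+2\eta)H_0)^p .
\]

\noindent{\it Step 3: upper bound.} Let $\tau=\tau_{(1-\eta)H_0}$. Take an $\ell L^{-1/2}$-separated set $\mathcal N$ with $\log|\mathcal N|\ge(1-o(1))H_0$, and put
$Y_\theta=\tau^{-p}\|G\theta\|_p^p$. By \eqref{eq:tau}, $\E e^{-Y_\theta}=(1-\Lambda/n)^n\sim e^{-\Lambda}$. For distinct points of $\mathcal N$, \eqref{eq:sep} with
exponent $L$ gives
\[
\E e^{-Y_\theta-Y_{\theta'}}\le\exp\big(-2\Lambda+2n\sigma_{2L}^{2L}\tau^{-2L}e^{-\ell^2/4}\big)\sim e^{-2\Lambda}.
\]
Under the probability measure with density proportional to $e^{-Y_\theta}$, the variable $Y_\theta$ has mean $M+o(1)$. Its variance is at most
$2n\E y^2e^{-y}\le4H_0$, because $y^2e^{-y}\le2(1-(1+y)e^{-y})$. Therefore the variables
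\[
U_\theta=e^{\Lambda-Y_\theta}\one_{\{|Y_\theta-M|\le\eta H_0/2\}}
\]
satisfy $\E U_\theta\to1$, $\E U_\theta U_{\theta'}\le1+o(1)$ and $U_\theta\le e^{(1-\eta/2)H_0}=o(|\mathcal N|)$. By the second moment method, w.h.p. some
$U_\theta$ is non-zero. For that point $Y_\theta\le\Lambda-(1-2\eta)H_0$, so $\|G\theta\|_p\le\mu((1-2\eta)H_0)$.

\smallskip\noindent{\it Step 4: $p>p':=L\ell^2$.} Let $x$ minimize $\|G\theta\|_\infty$. Then w.h.p. $\|x\|_\infty\le\|G\mathbf e\|_\infty\le\sqrt{2L}$. Lemma
\ref{lem:trunc} with $q=T^2=2L$ and Lemma \ref{lem:vc}(ii) give $\|x\|_{2L}^{2L}\le L^C\|x\|_\infty^{2L}$. Hence $\|x\|_{p'}\le L^{C/p'}\|x\|_\infty$. So the minima for
all $p\ge p'$ agree up to a factor $1+o(1/L)$, and we use the value of $\mu$ for $p'$.

For that exponent and $\tau=\tau_{H_0}$ we have $c\ell^{-2}\le M\le\Lambda\le n\sigma_{2L}^{2L}\tau^{-2L}\le L^C$. Thus $\mu=(1+o(1/L))\tau$ and $\tau^2=O(L)$.
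Finally, $H_0=nP(|g|>\tau\zeta^{1/p'})$, where $\zeta$ is independent of $g$ and has density $te^{-t}$ on $(0,\infty)$. The ratio
$P(|g|>\tau t^{1/p'})/P(|g|>\tau)$ tends to $1$ and is at most $\max\{1,t^{-CL/p'}\}\le1+1/t$. By dominated convergence $nP(|g|>\tau)\sim H_0$, so
$\tau=(1+o(1/L))\tau_\infty$. \prend

\subsection{Proof of Theorem \ref{thm:window}}

It suffices to find $\tilde\rho$, independent of $k$, such that
\begin{equation}\label{eq:goal}
\pi_k=P(R<\tilde\rho)+o(1)\qquad\text{whenever }|k-k_*|\le\sqrt{k_*} .
\end{equation}
Indeed, let $N_k=nP(\chi_k>\tilde\rho)$, so that $P(R<\tilde\rho)=e^{-N_k}+o(1)$. By \eqref{eq:goal} and the definition of $k_*$ we have $N_{k_*}\le C$ and
$N_{k_*+1}\ge c$. By \eqref{eq:chi}, $J(k,\tilde\rho^2)\sim L$ in the above range of $k$. Comparing with $J(\kl,\rho^2)=L$, we get $\tilde\rho\sim\rho$ and
$\log(\tilde\rho^2/k)\sim2/w$. Since $\partial_kJ=-\frac12\log(r/k)$, formula \eqref{eq:chi} gives, within this range,
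\[
N_{k+j}/N_k=(1+o(1))\,e^{(1+o(1))j/w}.
\]
As $w=o(\sqrt{k_*})$, the numbers $N_k$ tend to $0$ and to $\infty$ at the two ends of the range. By monotonicity the first formula of the theorem holds for
all $k$. The second follows from the last display. (If $w\to0$, at most one $N_k$ stays away from $0$ and $\infty$, and $k_0$ is chosen to fit it.)

We may choose an almost optimal $\tilde\rho$ for each $n$, so it is enough to prove \eqref{eq:goal} along subsequences. There are three cases.

\smallskip\noindent{\it Case 1: $p\ge cL$.} Here $k=O(L)$ and $s\simeq L$. By Lemma \ref{lem:row} and \eqref{eq:steep}, $b_k\sim\rho$ and $b_k^2-2L\gg\ell$.
Also $q\log(R/b_k)$ is bounded in probability. In particular $b_k^q/m\ge n^{-o(1)}$, so $W=o(b_k^q)$ by \eqref{eq:Wm}. Take $T^2=b_k^2-C_1\ell$, with a constant
$C_1$ so large that $T^qkL^4=o(b_k^q)$. Lemma \ref{lem:trunc} gives $S^T=m+o(R^q)$ uniformly, w.h.p.

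By \eqref{eq:chi}, w.h.p. at most $L^C$ rows are longer than $T$. Their directions are independent and uniform, and a given pair fails to be
$L^{-1/4}$-separated with probability at most $L^{-(k-1)/4}$. Since $k\to\infty$, w.h.p. they form an $L^{-1/4}$-separated set. Then, for every $\theta$, all but
one of them satisfy $|\langle v_i,\theta\rangle|\le1-L^{-1/2}/8$. Hence
\[
0\le S-S^T\le R^q\big(1+L^Ce^{-c\sqrt L}\big).
\]
In the direction of the longest row $S-S^T\ge R^q-T^q$, and w.h.p. $S(\mathbf e)=S^T(\mathbf e)$. Therefore
\[
\max S=m+(1+o(1))R^q,\qquad \min S=m+o(R^q).
\]
We have $\min_\theta\|G\theta\|_p^q=(1+o(1))\mu^q$ w.h.p. for a number $\mu$ independent of $k$. For $p\ge L$ this is Proposition \ref{prop:min}. For
$p\le(2-c)L$ it holds with $\mu^q=m$, by Lemma \ref{lem:vc}(i) and $\E\min S\le m$.

If $p=q$, it follows that $\omega=(1+o(1))(R/\mu)^q$. If $p>q=2L$, then $m=o(R^q)$ and $R^q\le\max\|G\theta\|_p^q\le\max S$. So
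$1+\omega=(1+o(1))(R/\mu)^q\to\infty$, and the same formula for $\omega$ holds. By \eqref{eq:transfer}, $D^q-1=(1+o(1))(R/\mu)^q$ w.h.p. Lemma \ref{lem:row}(ii) now
gives \eqref{eq:goal} with $\tilde\rho=\lambda^{1/q}\mu$. This equals $\rho$ when $\mu^q=m$. For $p=\infty$ we have $\lambda\to\infty$, so
$\lambda^{1/q}=(1+o(1/L))(1+\varepsilon)$.

\smallskip\noindent{\it Case 2: $p=o(L)$ and $\liminf p>4$.} Here $k\sim\rho^2=n^{2/p+o(1)}$ and $n^{-o(1)}m\le k^{p/2}\le3^pm$. The ratio $u=k/L$ tends to
infinity, and $p\log u\ge cL$. Take $T^2=2L\log u$. Then
\[
\frac{sW}{\min\{m,k^{p/2}\}}\le n^{o(1)}\frac k{\sqrt n}\to0,\qquad
\frac{sT^pkL^4}{\min\{m,k^{p/2}\}}\le C\Big(\frac{18\log u}u\Big)^{p/2}u^{3/2}L^6\to0 .
\]

\noindent{\it Claim.} W.h.p. $S-S^T\le R^p$ on the whole sphere.

\smallskip\noindent W.h.p. $R^2\ge k$ and $|\langle X_j,v_i\rangle|\le3\sqrt L$ for all $i\ne j$. Given $\theta$, let $x_i$ be a coordinate of largest modulus, and
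write $\theta=v_i\cos\alpha+\theta'\sin\alpha$ with a unit vector $\theta'\perp v_i$. If $|\sin\alpha|>1/9$, Lemma \ref{lem:large} gives
\[
S-S^T\le(R|\cos\alpha|)^{p-2}(1+o(1))k\le R^p .
\]
Suppose that $|\sin\alpha|\le1/9$. By the same lemma applied to $\theta'$, the vector $(x_j)_{j\ne i}$ is within $2\sqrt k|\sin\alpha|$ of the cube of half-side
$5\sqrt L$. So $\sum_{j\ne i}x_j^2\one_{\{|x_j|>T\}}\le9k\sin^2\alpha$, and
\[
S-S^T\le R^p\big(\cos^2\alpha+|3\sin\alpha|^4\big)\le R^p .
\]
This proves the claim.

As in Case 1, we obtain $\max S=m+R^p+O(E)$ and $\min S=m+O(E)$, where $E=W+T^pkL^4$. Together with \eqref{eq:Q}, this gives
$D^p-1=(1+o(1/s))R^p/m$. Lemma \ref{lem:row}(ii) yields \eqref{eq:goal} with $\tilde\rho=\rho$.

\smallskip\noindent{\it Case 3: $p\to p_\infty\in(2,4]$.} The error $W$ may now exceed the fluctuations of $R^p$. We show that its effect is deterministic and
does not vary across the window. Here $k=n^{2/p-o(1)}$ and $k^{p/2}\simeq\varepsilon n$. Call a quantity {\it negligible} if it is $O(n^{-c}k^{-1/2})$. Let
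$\psi(x)=\log(\|x\|_p/|x|)$, so that $\log D$ is the oscillation of $\psi(G\theta)$.

\smallskip\noindent{\it (a) Location of the extrema.} Take $T=n^{c_0}$ with $c_0>0$ small. By Lemmas \ref{lem:large} and \ref{lem:trunc} and by \eqref{eq:Q}, the
following hold with probability $1-O(n^{-3})$. All rows have length $\sqrt k+O(\sqrt L)$, and for all $\theta$,
\begin{equation}\label{eq:coarse}
S\simeq n,\qquad \frac S{mQ^{p/2}}=1+\frac{S-S^T}m+O(n^{-c}),\qquad
\|x\|_\infty^p-T^p\le S-S^T\le(1+n^{-c})k\|x\|_\infty^{p-2}.
\end{equation}
Comparing with $\theta=v_1$, we see that a maximizer of $\psi(G\theta)$ has $\|x\|_\infty\ge(1-n^{-c})R$. It is therefore proportional to $v_i+z$ for some $i$ and
some $z\perp v_i$ with $|z|\le\alpha$, where $\alpha=n^{-c_1}$ and $c_1>0$ is a small constant.

Call a vector $x$ {\it flat} if $\|x\|_\infty\le n^{-c}\sqrt k$ and $\|x\|_p^p\simeq|x|^2\simeq n$. Comparing with $\theta=\mathbf e$, we see that w.h.p. $G\theta$ is flat at
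a minimizer.

\smallskip\noindent{\it (b) Concentration.} Let $G'$ be an $(n-1)\times k$ standard Gaussian matrix. For $t\in I=[\frac12\sqrt{k_*},2\sqrt{k_*}]$ put
\[
\Gamma(t)=\max\big\{\psi\big(t,G'(\mathbf e+z)\big):\ z\perp\mathbf e,\ |z|\le\alpha\big\}.
\]
With probability $1-O(n^{-3})$ all the vectors $G'(\mathbf e+z)$ are flat. At a flat $x$, the gradients of $\psi(x)$ and of $\psi(t,x)$ with respect to $x$ have
length at most $C(\|x\|_\infty^{p-2}/n)^{1/2}+Cn^{-1/2}$, which is negligible. Flatness survives perturbations of length $5\sqrt L$, after a change of constants.

Two sets of Gaussian measure at least $n^{-3}$ are at distance less than $5\sqrt L$. It follows that $\min_\theta\psi(G\theta)$ differs negligibly from its
median $\gamma_k$ w.h.p., and that $\Gamma(t)$ differs negligibly from its median $\gamma_k(t)$ with probability $1-O(n^{-3})$. Given $X_i$, the maximum of
$\psi(G(v_i+z))$ over $z\perp v_i$, $|z|\le\alpha$, is distributed as $\Gamma(|X_i|)$. By (a) and a union bound, w.h.p.
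\begin{equation}\label{eq:logD}
\log D=\max_i\gamma_k(|X_i|)-\gamma_k+\text{negligible}.
\end{equation}
For flat $x$ and $t\in I$ we have $\partial_t\psi(t,x)\ge ct^{p-1}/n-Ct/n\ge c\varepsilon k^{-1/2}$. Hence
\begin{equation}\label{eq:slope}
\gamma_k(t')-\gamma_k(t)\ge c\varepsilon k^{-1/2}(t'-t)-\text{negligible}\qquad(t<t'\text{ in }I).
\end{equation}

\noindent{\it (c) Dependence on $k$.} We claim that $\gamma_k$ and $\gamma_k(t)$ change negligibly when $k$ is decreased by $O(\sqrt k)$. We realize the smaller
problem by restricting to an independent random subspace $E\subseteq\R^k$ of the corresponding codimension. In the case of $\Gamma$, we take $E$ uniform among the
subspaces containing $\mathbf e$. By (b), it suffices to show that the extremal value changes negligibly with probability at least $1/2$.

The function $z\mapsto\psi(t,G'(\mathbf e+z))$ has bounded gradient and Hessian, by H\"older's inequality and the bounds $\|G'v\|_p\le Cn^{1/p}|v|$ and
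$|G'v|\le C\sqrt n|v|$. Let $z_*$ be a maximizer, which we may assume non-zero. The gradient at $z_*$ is a multiple of $z_*$. If $z$ is the projection of $z_*$
onto $E$, then $\langle z_*-z,z_*\rangle=|z_*-z|^2$. So passing from $z_*$ to $z$ loses at most $C\alpha|z_*-z|^2/|z_*|^2$. The mean of this is
$O(\alpha k^{-1/2})$, which is negligible.

Now let $\theta_*$ minimize $\psi(G\theta)$. Its normalized projection onto $E$ is $\theta_*\cos\beta_0+v\sin\beta_0$, where $v$ is uniform on the unit sphere of
$\theta_*^\perp$ and $\E\beta_0^2=O(k^{-1/2})$. W.h.p. $\|Gv\|_\infty\le C\sqrt L$. Consider
\[
\varphi(\beta)=\psi\big(G(\theta_*\cos\beta+v\sin\beta)\big).
\]
All the vectors occurring here are flat, so $\varphi$ has oscillation $O(n^{-c})$ by \eqref{eq:coarse}. On this circle $S=\sum_ia_i^p|\cos(\beta-\beta_i)|^p$ for
some $a_i\ge0$ and $\beta_i$, with $\sum_ia_i^p\le Cn$. Hence $\varphi''$ is H\"older continuous, with a fixed exponent $\vartheta>0$ and a bounded constant.
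Second differences with step $h$ give $|\varphi''|\le C(n^{-c}h^{-2}+h^\vartheta)$. Taking for $h$ a small negative power of $n$, we get
$|\varphi''|=O(n^{-c})$. Since $\varphi'(0)=0$, we have $\varphi(\beta_0)-\varphi(0)=O(n^{-c}\beta_0^2)$. The claim follows by Markov's inequality.

\smallskip\noindent{\it (d) Conclusion.} Let $\tilde\rho$ be the infimum of those $t\in I$ for which $\gamma_{k_*}(t)-\gamma_{k_*}\ge\log(1+\varepsilon)$, or the right
endpoint of $I$ if there is none. Let $|k-k_*|\le\sqrt{k_*}$. By \eqref{eq:logD}, \eqref{eq:slope}, (c) and $\varepsilon=n^{-o(1)}$, w.h.p. the inequality
$R<\tilde\rho-n^{-c}$ implies $D<1+\varepsilon$, and $R>\tilde\rho+n^{-c}$ implies $D>1+\varepsilon$. Since $n^{-c}k^{-1/2}=o(1/s)$, Lemma \ref{lem:row}(ii) gives
\eqref{eq:goal}. \prend

\section{Further remarks and questions}

\noindent{\bf 1. Proportional dimension.} We do not obtain an asymptotic formula when the critical dimension is proportional to $n$, as it is for fixed $p<2$
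and fixed $\varepsilon$. The error in Proposition \ref{prop:approx} is then as large as the main term. For fixed $p<2$, Theorem \ref{thm:bounded} does show that the
upper and lower limits of $k(n,p,\varepsilon)/(\varepsilon^2n)$ as $n\to\infty$ both tend to $p^2/(2(2-p)e_p(0))^2$ as $\varepsilon\to0$.

\medskip\noindent{\bf 2. The center of the window.} For $2<p\le4$ the number $\tilde\rho$ is defined through medians, and we have only shown that
$\tilde\rho\sim\rho$. An explicit value would require a finer expansion of the minimum than Proposition \ref{prop:bounded} provides.

\medskip\noindent{\bf 3. The delocalized window.} Theorem \ref{thm:window} does not cover the case in which the threshold is $\kd$. The analogy with the random
energy model suggests that for $p\to\infty$ the transition then takes place within two consecutive dimensions. We have not proved this.

\end{document}
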